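# STABILITY OF DARK RING SOLITONS IN DEGENERATE OPTICAL PARAMETRIC OSCILLATORS WITH INJECTION: AN ANALYTIC THEORY

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-dimensional dark ring solitons are proved to exist, and to be asymptotically stable, in the full equations of a degenerate optical parametric oscillator with injection. The result holds for large negative pump detuning, at any fixed pump level above threshold. Two explicit parabolas bound the stability domain of these rings in the detuning–injection plane. A stable ring of large radius $R$ admits an injection of order $R^{-1}$ at one particular phase (modulo $\pi$), but only of order $R^{-3}$ at any other. Above a pump of about 1.2 times threshold, the large rings are unstable without injection and can be stabilized by it.

A degenerate optical parametric oscillator (DOPO) can emit its subharmonic with either of two opposite signs. In a wide resonator both signs appear, separated by dark walls, and a wall closed into a circle may form a spatial soliton. Staliunas and Sánchez-Morcillo [1] proposed seeding the oscillator in order to keep it degenerate. They argued from a potential, valid without diffraction and detuning, that a seed in quadrature leaves the two signs equivalent. Their simulations showed that ring solitons survive such a seed.

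Later work explained how large rings arise. Gomila *et al.* [2] expanded the wall velocity in the curvature, near the modulational instability of a straight wall, and predicted stable droplets. These were also found in DOPO models [3]. The theory was extended to slightly inequivalent domains in [4], where droplets sustained by a balance of curvature and asymmetry were discovered. The expansion and the stabilizing mechanism used below come from these papers.

For large pump detuning, the DOPO reduces to a parametrically driven nonlinear Schrödinger equation [5], whose dark wall is stable in one dimension [6]. Promislow and Ramadan [7] derived the curvature flow of this wall without injection. Their analysis left the sign of its cubic term undetermined.

These results on rings are numerical or formal. The closest stability proofs for planar localized states known to us are computer-assisted and concern the Swift–Hohenberg equation [8].

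In this letter we prove a sharp criterion for the existence and stability of large rings, with pump dynamics, pump diffraction and non-radial perturbations included. The criterion assumes certain properties of the straight wall. We prove these properties for large negative pump detuning, and there obtain the stability diagram in closed form.

The model is that of [1]:

$$\partial_tA_1=g_1[Y-(1+i\Delta_1)A_1+A_1^*A_0+ia_1\nabla^2A_1],\tag{1a}$$

$$\partial_tA_0=g_0[E-(1+i\Delta_0)A_0-A_1^2+ia_0\nabla^2A_0].\tag{1b}$$

Here $A_1$ is the signal, $A_0$ the pump, $Y=ye^{i\varphi}$ the injection, and $g_j,a_j>0$. We abbreviate (1) as $\partial_tU=D\nabla^2U+f(U)$, with $U\in\mathbb R^4$.

Let $W(x)$ be a stationary wall at $Y=0$, $\Delta_1=\Delta_c$, with odd signal and even pump, converging exponentially at $\pm\infty$. Perturbations with wavenumber $\sqrt K$ along the wall are governed by

$$\mathcal L(K)=D(\partial_x^2-K)+f'(W)\quad\text{on }L^2(\mathbb R).$$

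We call the wall *critical* if two conditions hold:

* For $K\ge0$, the only spectrum in $\operatorname{Re}\lambda\ge0$ is an isolated, algebraically simple eigenvalue $\lambda=0$ at $K=0$.
* This eigenvalue continues as $\lambda(K)=-\nu K^2+O(K^3)$, with $\nu>0$.

For small $\mu=(\Delta_1-\Delta_c,Y)$, define a velocity $V(\kappa,\mu)$ at curvature $\kappa$ by

$$D\Big(U''+\frac{\kappa U'}{1+\kappa x}\Big)+VU'+f(U)=0,\qquad\langle W',U-W\rangle=0.\tag{2}$$

At $\kappa=0$ the implicit function theorem gives a travelling wall, since the zero eigenvalue is simple. For the same reason (2) is uniquely solvable order by order in $\kappa$, with exponentially localized corrections that are smooth in $\mu$. We truncate $U$ and $V$ after $\kappa^{12}$.

The symmetry $(x,A_1)\to(-x,-A_1)$ makes $V$ odd in $(\kappa,Y)$. Let $Z$ be the adjoint null vector, with $\langle Z,W'\rangle=1$. At $Y=0$, the first solvability condition gives

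$$V_\kappa|_{\kappa=0}=-\langle Z,DW'\rangle=\lambda'(0),\tag{3}$$

which vanishes at $\Delta_c$. The part of $V$ linear in $Y$ has the form $\alpha y\sin(\varphi-\varphi_b)$. If $\alpha\neq0$, this defines the *balanced phase* $\varphi_b$ modulo $\pi$.

We first evaluate $V$ in a simplified model. Put $\Delta_0=-M$ and $E=M\mathcal E$, with $\mathcal E>1$. For large $M$, $\mathcal E$ is the pump amplitude in units of its threshold. Equation (1b) reads

$$A_0=i\Big(\mathcal E-\frac{A_1^2}{M}\Big)-\frac iM\big(g_0^{-1}\partial_t+1-ia_0\nabla^2\big)A_0.\tag{4}$$

Let $s=\sqrt{\mathcal E^2-1}$ and $\theta=\frac12\arcsin(1/\mathcal E)$. Measure lengths in units of $\sqrt{a_1/2s}$ and time in units of $1/(2sg_1)$, and set

$$A_1=2\sqrt{sM}\,e^{i\theta}(p+iq),\qquad\Delta_1=\Delta_c+2s\delta,\qquad Y=4s^{3/2}\sqrt M\,e^{i\varphi_b}(h+i\eta).\tag{5}$$

Drop the last term of (4), and take $\Delta_c=-3s$ and $\varphi_b=\theta-\pi/2$. Then

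$$\begin{aligned}\partial_tp&=(-\nabla^2+2p^2+2q^2-1+\delta)q+\eta,\\ \partial_tq&=-q/s+(\nabla^2+2-\delta-2p^2-2q^2)p-h.\end{aligned}\tag{6}$$

Write $T=\tanh x$, $S=\operatorname{sech}x$ and $c=8/(3\pi)$. At $\delta=h=\eta=0$ the wall is $(T,0)$, and its eigenvalue problem is

$$\lambda p=(L_-+K)q,\qquad(\lambda+1/s)q=-(L_++K)p.\tag{7}$$

The operators $L_-=-\partial_x^2+1-2S^2$ and $L_+=-\partial_x^2+4-6S^2$ are nonnegative, with kernels spanned by $S$ and $S^2$.

This wall is critical (compare [6,7]). The essential spectrum satisfies $\lambda(\lambda+1/s)\le-4$, so it is stable. An eigenfunction obeys

$$(\lambda^*+1/s)\langle q,(L_-+K)q\rangle+\lambda\langle p,(L_++K)p\rangle=0.$$

If $\operatorname{Re}\lambda\ge0$, this forces $(L_-+K)q=0$, and then $\lambda=K=0$ by (7). Since $q\propto S$ must be orthogonal to $S^2$, the only null vector is $(S^2,0)$. It is not orthogonal to the adjoint null vector $(S,0)$, so the eigenvalue is simple.

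For small $K$, project the two equations (7) on $S$ and $S^2$ respectively. This gives in turn $\lambda=O(K^2)$, $q=-csKS+O(K^2)$, and $\nu=4cs/\pi>0$.

Now assign weight 1 to $\kappa$ and $h$, weight 2 to $\delta$, and weight 3 to $\eta$. With $w=\kappa-3h/2$, we claim that, up to terms of weight 5,

$$V=-2\eta-\frac\nu2\,w\Big[\delta-\frac{\pi^2+1}{4}h^2-\frac{19\pi^2-84}{36}\,wh+(2c^2s^2-B)w^2\Big],\tag{8}$$

where $B$ is an absolute constant with $0.63<B<0.81$.

To derive (8), let $p_j,q_j$ be the terms of weight $j$ in (2). Let $F$ be the even decaying solution of $F''=S^4-cS^3$, and let $\xi'=-F'/S^4$. At weights 1 and 2 the velocity vanishes, and

$$q_1=cswS,\qquad p_1=-h/4+wS^2\xi,$$

$$q_2=cswSz,\qquad z'=(h-\kappa)/2-w(S^2\xi+F/S^2),$$

$$L_+p_2=-q_2/s+\kappa p_1'-\kappa^2xS^2-T(\delta+6p_1^2+2q_1^2).$$

The odd function $z$ solves $(S^2z')'=TS^2(\kappa+4p_1)$. At weight 3, projecting the first equation on $S$ gives $V=-2\eta-\nu wX/2$, with

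$$X=\int S^2\big[(4p_1-\kappa)Tz+4Tp_2+2p_1^2+2q_1^2+\delta\big]dx-\kappa^2.$$

The identity $L_+(xS^2)=4TS^2$ eliminates $p_2$. We also use $\int x^2S^3=\pi^3/8-\pi$ and $\int x^2S^4=(\pi^2-6)/9$. Put

$$\Phi=c\int_x^\infty tS^3dt,\qquad I_0=\int F=1-\frac{\pi^2}9,\qquad I_1=\int S^4\xi,$$

so that $\int\Phi=(\pi^2-8)/3$. Then

$$X=\delta+2c^2s^2w^2-\frac{\pi^2+3}{9}\kappa^2+X_1+X_2+X_3+X_4,$$

where integration by parts gives

$$\begin{aligned}
X_1&=-\!\int S^2z'(z'+\kappa)=\tfrac12(\kappa^2-h^2)+hw(I_0+I_1)-w^2\!\int\big(S^6\xi^2+2S^2F\xi+F^2/S^2\big),\\
X_2&=-cw\!\int xS^3z=\tfrac16(\pi^2-8)w(\kappa-h)+w^2\!\int\Phi\,(S^2\xi+F/S^2),\\
X_3&=\kappa\!\int xS^2p_1'=\tfrac12\kappa w(I_0-I_1),\\
X_4&=\int(2-6xT)S^2p_1^2=-\tfrac18h^2+\tfrac14hw(3I_0-I_1)+w^2\!\int\big(S^6\xi^2+2xS^2F'\xi\big).
\end{aligned}$$

Substituting $\kappa=w+3h/2$ yields (8), with $B=\frac23-J$ and

$$J=\int S^2\xi\,(\Psi-S^2/2)+\int(\Phi-F)F/S^2,\qquad\Psi=\Phi+2xF'-2F.$$

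Since $\int S^2\Psi=-\int T\Psi'=2/3=\int S^4/2$, an additive constant in $\xi$ drops out. We take $\xi(0)=0$.

For $x\ge0$ one has $0\le F'\le cTS^3/3$. Indeed, both $F'$ and $cTS^3/3-F'$ vanish at $0$ and $\infty$, and each first increases and then decreases. It follows that

$$\Psi\ge0,\qquad0\le-F\le cS^3/9,\qquad0\le-S^2\xi\le c(S-S^2)/3\le c/12.$$

Therefore

$$-0.14<-\frac c{12}\Big(\int\Phi-4I_0\Big)-\frac c9\Big(\int\Phi-I_0\Big)\le J\le\frac c6\Big(\frac\pi2-\frac43\Big)<0.034,$$

which proves the bounds on $B$.

We now turn to the full equations (1). A *ring of radius* $R=1/\kappa$ is a radial stationary solution that is uniformly close to $W(r-R)$ and differs from a homogeneous state by a function in $H^2(\mathbb R^2)$. It is *stable* if every solution starting close to it in $H^2$ converges exponentially to one of its translates. Below, $|\mu|$, $\kappa$ and $\sup|U-W(r-R)|$ are sufficiently small, and $o(1)$ refers to their tending to zero.

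**Result I.** *Suppose that (1) has a critical wall, and fix $\tau>0$.*

*(a) Every ring satisfies $V(\kappa,\mu)=O(\kappa^{12})$, after $R$ is adjusted by $o(1)$. Conversely, if $V=0$ and $|V_\kappa|\ge\kappa^3$, a ring of radius $R$ exists.*

*(b) The ring is stable if*

$$\tau\le\gamma\le4-\tau,\qquad\gamma=R^2V_\kappa/\nu.\tag{9}$$

*It has a growing radial mode if $\gamma\le-\tau$, and a growing elliptical mode if $\gamma\ge4+\tau$.*

The proof combines an approximate solution of high order with a spectral estimate, a strategy familiar from interface problems [9].

First we control large $\lambda$. The linearization of (1) about any bounded field is $\mathcal Av+(bv_1^*,0)$, where $b=g_1A_0$ and $\mathcal A$ is complex-linear. Use the squared norm $\|v_1\|^2/g_1+\|v_0\|^2/(2g_0)$. Then

$$\mathcal A=-\operatorname{diag}(g_1,g_0)-iH,$$

with $H$ self-adjoint and bounded below. Hence $\|(\lambda-\mathcal A)^{-1}\|\le(\operatorname{Re}\lambda+g)^{-1}$, where $g=\min(g_0,g_1)$. This resolvent also tends to zero as $\operatorname{Im}\lambda\to+\infty$.

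Let $m(\lambda)$ be its signal-to-signal block, and let $\tilde m(\lambda)$ be the same block for the complex conjugate of $\mathcal A$. Treat $v$ and $v^*$ as independent and eliminate $v^*$. For $\operatorname{Re}\lambda\ge-g/2$, invertibility of the linearized problem is then equivalent, with corresponding bounds, to that of

$$\mathcal T(\lambda)=1-m\,b\,\tilde m\,b^*.\tag{10}$$

For large $|\lambda|$, one of $m,\tilde m$ is small and the other is bounded. Only bounded $\lambda$ remain to be examined.

Next we separate the angular harmonics. Let $\mathcal L_l$ be the linearization on harmonic $l$ about a radial field close to $W(r-R)$, and put $K=l^2\kappa^2$ and $x=r-R$. Choose a small disc around $0$ containing no other spectrum of $\mathcal L(0)$, and then a small $K_0>0$.

Take cutoffs with $\chi_-^2+\chi_0^2+\chi_+^2=1$ and derivatives $O(R^{-1/2})$. Here $\chi_0=1$ for $|x|<\sqrt R$ and $\chi_0=0$ for $|x|>2\sqrt R$. We compare $\mathcal L_l$ with a simpler operator in each region:

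* On the supports of $\chi_\pm$, it differs by $o(1)$ from the planar linearizations at $W(\pm\infty)$. Their spectrum is the essential spectrum of $\mathcal L(0)$.
* On the support of $\chi_0$, for bounded $K$, conjugation by $\sqrt r$ turns it into $\mathcal L(K)+o(1)$.
* On that support, for large $K$, we use $\mathcal L_l$ itself with Dirichlet conditions. There $D^{-1}(\lambda-\mathcal L_l)$ is coercive.

Let $P_j$ be the comparison resolvents. They and their adjoints are bounded from $L^2$ to $H^1$, so the commutators with the cutoffs contribute $o(1)$. Thus $\sum\chi_jP_j\chi_j$ inverts $\lambda-\mathcal L_l$ on both sides, up to $o(1)$.

Consequently the resolvent is uniformly bounded on $\operatorname{Re}\lambda\ge0$, except inside the disc when $K\le K_0$. In that case, integration around the disc gives the spectral projection

$$\Pi_l=\chi_0\Pi(K)\chi_0+o(1),\tag{11}$$

where $\Pi(K)$ is the rank-one projection of the straight wall. So the disc contains exactly one eigenvalue $\lambda_l$, which is simple and real.

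Let $U_a$ be the truncated solution of (2), joined smoothly to its limits for $|x|>\sqrt R$. In $L^2(\mathbb R^2)$,

$$D\nabla^2U_a+f(U_a)=-V\partial_rU_a+O(\kappa^{12}).$$

Given a ring $U$, put $v=U-U_a$. Shifting $R$ by $t$ makes $\int\chi_0Z\cdot v\sqrt{r/R}\,dx$ equal to $t+O(t^2)+o(1)$, so a shift $o(1)$ makes it vanish. By (11), $\|\Pi_0v\|=o(\|v\|)$. The stationary equation is

$$\mathcal L_0v=V\partial_rU_a+O(\kappa^{12})+o(\|v\|).$$

Applying $\Pi_0$ gives $|V|\,\|\partial_rU_a\|\le C\kappa^{12}+o(\|v\|)$. Applying $1-\Pi_0$ then shows that $\|v\|_{H^2}$ and $V$ are $O(\kappa^{12})$. This is the first half of (a).

To locate $\lambda_l$, expand the small eigenvalue $\Lambda(K,\kappa,\mu)$ of

$$D\Big(\partial_x^2+\frac{\kappa\,\partial_x}{1+\kappa x}-\frac K{(1+\kappa x)^2}\Big)+V\partial_x+f'(U)\tag{12}$$

through order $\kappa^{12}$, with $U$ taken from (2). The coefficients are smooth in $(K,\mu)$. If $V=O(\kappa^{12})$, the cut-off eigenfunction solves the eigenvalue problem at $U_a$ with relative error $O(\kappa^{12})$. Applying (11) gives $\lambda_l=\Lambda+O(\kappa^{12})$.

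Two values of $\Lambda$ follow from (2), up to truncation errors:

* Differentiation in $x$ shows that (12) annihilates $U'$ at $K=\kappa^2$. Hence $\Lambda=0$ there.
* Differentiation in $R$ at fixed $r$ shows that, at $K=0$, (12) maps $U'+\kappa^2U_\kappa$ to $-\kappa^2V_\kappa U'$. Pairing with the adjoint eigenfunction gives $\Lambda=-\kappa^2V_\kappa(1+O(\kappa^2))$.

Moreover, $\Lambda_{KK}=-2\nu+O(K_0)+o(1)$. Linear interpolation with the Lagrange remainder therefore yields

$$\lambda_l=(l^2-1)\kappa^2\Big[V_\kappa(1+o(1))-l^2\kappa^2\big(\nu+O(K_0)+o(1)\big)\Big]+O(\kappa^7).\tag{13}$$

If $V=0$ and $|V_\kappa|\ge\kappa^3$, the inverse of $\mathcal L_0$ at $U_a$ is thus $O(\kappa^{-5})$ from $L^2$ to $H^2$. The residual is $O(\kappa^{12})$ and the nonlinearity is quadratic. The contraction principle gives an exact ring within $O(\kappa^7)$ of $U_a$, which completes (a). Since $H^2\subset L^\infty$, (13) also holds for the exact rings.

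Choose $K_0$ small compared with $\tau$. The instabilities in (b) are the cases $l=0$ and $l=2$ of (13). Under (9) all $\lambda_l$ are negative, except $\lambda_{\pm1}$, which vanish by translation invariance. On the spectral complement of the translations, the resolvent is then bounded in $\operatorname{Re}\lambda\ge0$. In a Hilbert space this implies exponential decay of the semigroup [10], and the decay extends to the domain $H^2$.

Finally, write a perturbed solution as the ring translated by $\zeta(t)$, plus a remainder $v$ in that complement. Projection on the translations gives $|\dot\zeta|\le C(|\zeta|+\|v\|)\|v\|$ in the $H^2$ norm. The forcing of $v$ obeys the same bound. For small data, Duhamel's formula gives exponential decay of $v$ and convergence of $\zeta$. This proves Result I.

It remains to establish its hypothesis.

**Result II.** *Fix $g_j,a_j>0$ and $\mathcal E>1$. For all sufficiently large $M=-\Delta_0$, Eqs. (1) have a critical wall, with $\alpha\ne0$. As $M\to\infty$, $\Delta_c\to-3s$ and $\varphi_b\to\theta-\pi/2$. In the variables (5), $\nu$ and the Taylor coefficients of $V$ converge to those of the model (6).*

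The limit is singular, because the pump is resonant at the transverse wavenumber $\sqrt{M/a_0}$. The representation (10) avoids this difficulty.

For $\Delta_1$ near $-3s$, Eqs. (1a) and (4) have a formal wall solution in powers of $1/M$. Each order requires inverting the linearization of (6) on odd functions, which is possible because its kernel is even. Truncate this series at a high order, and adjust it to have the exact homogeneous limits.

About this field, with $\nabla^2=\partial_x^2-K$ and in the original units, put

$$m_\infty=\big[\lambda+g_1\big(1+i\Delta_1+2i|A_1|^2/M-ia_1\nabla^2\big)\big]^{-1}.$$

Given $u\in L^2$, take $v_1=m_\infty u$ and $v_0=-2iA_1v_1/M$. Direct substitution gives

$$(\lambda-\mathcal A)v=\big(u,\ (\lambda+g_0-ig_0a_0\nabla^2)v_0\big).$$

If $\operatorname{Im}\lambda$ is bounded below, then $(|\lambda|+K)\|v_1\|+\|v_1\|_{H^2}\le C\|u\|$. The second component above is therefore $O(M^{-1/2})\|u\|$. The bound $\|(\lambda-\mathcal A)^{-1}\|\le2/g$ does not depend on $M$, so $m-m_\infty\to0$ in norm.

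The same holds for $\tilde m$ when $\operatorname{Im}\lambda$ is bounded above. For large $|\operatorname{Im}\lambda|$, the factor that converges is small and the other is bounded. Thus $\mathcal T$ converges to its counterpart for (6), uniformly in $\operatorname{Re}\lambda\ge-g/2$ and $K\ge0$. The argument also allows small complex $K$.

In particular, the linearization is invertible on perturbations with odd signal and even pump, uniformly in $L^2$. Commuting it with $x$ and $\partial_x$ bounds its inverse by a power of $M$ in each polynomially weighted Sobolev norm. The truncation order is arbitrary, so a contraction gives an exact wall having the formal series as its asymptotic expansion. Its limits are hyperbolic equilibria of the stationary equation, so they are approached exponentially.

Apply the convergence of $\mathcal T$ to this exact wall. It excludes spectrum in $\operatorname{Re}\lambda\ge0$ away from $(\lambda,K)=(0,0)$. Near that point we use the operator Rouché theorem [11]: a sufficiently small perturbation of an analytic Fredholm function on a contour preserves the total multiplicity enclosed. There is thus one simple eigenvalue $\lambda(K)$. By Cauchy's estimates, it converges with its $K$-derivatives to that of (6).

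For (6), Eqs. (3) and (8) give $\lambda'(0)=-\nu\delta/2+O(\delta^2)$, which changes sign. For large $M$, $\lambda'(0)$ therefore vanishes at some $\Delta_c\to-3s$. There $\lambda(0)=0$, and $\lambda''<0$ on a fixed interval of $K$. The wall is critical.

The Taylor coefficients of (2) solve successive linear problems for $\mathcal L(0)$, with the velocity as an additional unknown. After the constants at $\pm\infty$ are subtracted, their solution operators are again bounded by powers of $M$. Each problem has a formal solution in powers of $1/M$, whose leading term is that for (6). By induction these series are asymptotic, uniformly in $\Delta_1$ near $-3s$. This proves the convergence of the coefficients. The term $-2\eta$ in (8) then gives $\alpha\neq0$ and the limit of $\varphi_b$, and Result II follows.

We can now read off the stability diagram of (1). In what follows $M$ is first fixed large, and then the rings are taken large.

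Without injection $V$ is odd in $\kappa$. By Result I(a) and (8), every ring has $\gamma\to B-2c^2s^2$ in this limit. This number is less than 4, and changes sign at

$$\mathcal E_*=\sqrt{1+9\pi^2B/128},\qquad1.19<\mathcal E_*<1.25.\tag{14}$$

The large uninjected rings near $\Delta_c$ are therefore stable for $\mathcal E<\mathcal E_*$. For $\mathcal E>\mathcal E_*$ they are all radially unstable.

With injection at the balanced phase, $\eta=0$, and (8) has the root $w=0$. At this root

$$\gamma=\frac{\pi^2+1-Q}{18},\qquad Q=\frac{4\delta}{h^2}=\frac{32(\mathcal E^2-1)|\Delta_0|(\Delta_1-\Delta_c)}{y^2}.$$

At finite $M$ the terms of weight 1 in $V$ still vanish exactly, by the definitions of $\Delta_c$ and $\varphi_b$. The root is simple for $Q\ne\pi^2+1$, so it persists for large $M$ and small $y$. Results I and II give the following.

**Result III.** *Fix any $\mathcal E>1$, any $g_j,a_j>0$, and any $Q$ with*

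$$\pi^2-71<Q<\pi^2+1.\tag{15}$$

*For sufficiently large $-\Delta_0$, for $\varphi=\varphi_b$, and for all sufficiently small $y>0$, Eqs. (1) have a stable dark ring soliton. In the original units its radius is asymptotically*

$$R=\frac4{3y}\sqrt{2a_1|\Delta_0|(\mathcal E^2-1)}.$$

*Both bounds are sharp. This ring is radially unstable for $Q>\pi^2+1$, and unstable to elliptical deformation for $Q<\pi^2-71$.*

The role of the injection phase can also be quantified, for any critical wall with $\alpha\ne0$. A stable ring has $V_\kappa=O(\kappa^2)$ by Result I, and hence $V-\kappa V_\kappa=O(\kappa^3)$. On the other hand, the coefficients of $\kappa^0$ and $\kappa^2$ in $V$ are odd in $Y$, so

$$V-\kappa V_\kappa=\alpha y\sin(\varphi-\varphi_b)+o(y)+O(\kappa^3).$$

At any fixed phase other than $\varphi_b$ modulo $\pi$, a stable ring therefore requires $y=O(R^{-3})$. The rings of Result III carry $y\propto R^{-1}$, which is larger by a factor of order $R^2$. In the limit of Result II the domains have phase $\theta$, so the balanced phase is the quadrature of [1], counted from the domain field.

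These results concern large rings, and we have not estimated how large $R$ and $|\Delta_0|$ must be. Small solitons held together by the oscillating tails of the wall are not covered. For the values $\Delta_0=0$, $E=2$ simulated in [1], Result I remains conditional on the existence of a critical wall.

In conclusion, the stability of a large dark ring near a critical wall is decided by the single number $\gamma$, which must lie between 0 and 4. For large negative pump detuning this yields stable solitons of the full injected DOPO at every pump level, in the explicit domain (15). Above the pump (14), the large rings owe their stability to the injection.

**References:**

1. K. Staliunas and V.J. Sánchez-Morcillo, arXiv:nlin/0002029 (2000).
2. D. Gomila, P. Colet, G.-L. Oppo and M. San Miguel, Phys. Rev. Lett. **87**, 194101 (2001).
3. D. Gomila, P. Colet, M. San Miguel, A.J. Scroggie and G.-L. Oppo, IEEE J. Quantum Electron. **39**, 238 (2003).
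4. D. Gomila, P. Colet, G.-L. Oppo and M. San Miguel, J. Opt. B: Quantum Semiclass. Opt. **6**, S265 (2004).
5. K. Promislow and J.N. Kutz, Nonlinearity **13**, 675 (2000).
6. I.V. Barashenkov, S.R. Woodford and E.V. Zemlyanaya, Phys. Rev. Lett. **90**, 054103 (2003).
7. K. Promislow and A. Ramadan, J. Nonlinear Sci. **34**, 40 (2024); arXiv:2308.08635.
8. M. Cadiot, arXiv:2505.03091 (2025); D. Blanco, arXiv:2612.26646 (2026).
9. P. de Mottoni and M. Schatzman, Trans. Amer. Math. Soc. **347**, 1533 (1995).
10. J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).
11. I.C. Gohberg and E.I. Sigal, Math. USSR Sbornik **13**, 603 (1971).
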